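\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\NN}{\mathcal N}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\title{Short proofs of the query lower bounds for log-concave sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chewi, de Dios Pont, Li, Lu and Narayanan proved that (1) log-concave sampling
with condition number $\kappa$ takes $\Omega(\log\kappa)$ queries in every
dimension $d\ge2$, and (2) sampling from centered Gaussians takes
$\Omega(\min(\sqrt\kappa,d))$ queries, and $\Omega(\sqrt\kappa\log d)$ queries
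when $\kappa\le d^{1/5-\delta}$. We give short, self-contained proofs of these
bounds at full strength. The first reduces to guessing coin tosses. The second
follows from a reflection identity, applied to one block of an instance of Zhou
and Suzuki. For the third we use a Gaussian Markov chain whose correlations
reach farther than the queries can carry a vector. The proofs need no
information theory, no approximation theory, and no eigenvalue distributions of
random matrices.
\end{abstract}

\tableofcontents

\section{Introduction}

How many evaluations of a potential $V$ and its gradient are needed to draw a
sample from $\pi\propto\exp(-V)$? For log-concave targets with a known mode, the
first general lower bounds beyond dimension one were obtained by Chewi, de Dios
Pont, Li, Lu and Narayanan~\cite{CDLLN}. Their proofs involve a Kakeya-type
construction, the smallest eigenvalues of Wishart matrices, and a simulation of
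adaptive algorithms by block Krylov methods. The purpose of this paper is to
derive the same theorems from elementary arguments.

The model is that of~\cite{CDLLN}. Let $\mathcal P(d,\kappa)$ be the class of
distributions $\pi\propto\exp(-V)$ on $\R^d$ with $V\in C^2$,
$I\preceq\nabla^2V\preceq\kappa I$ and $\nabla V(0)=0$. A query at $x$ returns
$(V(x),\nabla V(x))$. An \emph{$n$-query sampler with accuracy $\varepsilon$} for
a class is a randomized adaptive algorithm which, for every target in the class,
makes at most $n$ queries and outputs a point whose law is within $\varepsilon$
of the target. Distance means total variation unless stated otherwise, and we may
assume that exactly $n$ queries are made. The subclass $\mathcal G(d,\kappa)$
consists of the Gaussians $\NN(0,\Lambda^{-1})$ with
$I\preceq\Lambda\preceq\kappa I$. For these, a query amounts to one product
$\Lambda x$.

\subsection{Our contributions}

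The main result of~\cite{CDLLN} consists of three lower bounds, their
Theorems~1--3. We prove all three. Our contribution lies in the proofs.

\paragraph{Lower bounds in low dimension.}
The first bound is sharp in every fixed dimension $d\ge2$.

\begin{theorem}[informal, see Theorem~\ref{thm:plane}]\label{thm:one}
For $d\ge2$, sampling from $\mathcal P(d,\kappa)$ takes $\Omega(\log\kappa)$
queries.
\end{theorem}

We keep the general form of the potentials in~\cite{CDLLN}, a mollified maximum
over nested cones, but we leave a gap between sibling cones. The sign of one
linear form per level then controls both what a query reveals and where the mass
lies. This removes the estimates at several scales near the origin, the
four-region mass calculation, and the entropy bounds with Fano's inequality.

\paragraph{Lower bounds in high dimension.}
The other two bounds concern Gaussians. We take $\kappa\ge2$ in both, since the
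problem becomes trivial as $\kappa\to1$.

\begin{theorem}[informal, see Theorem~\ref{thm:reflect}]\label{thm:two}
Sampling from $\mathcal G(d,\kappa)$, in total variation or in Wasserstein
distance, takes $\Omega(\min(\sqrt\kappa,d))$ queries.
\end{theorem}

\begin{theorem}[informal, see Theorem~\ref{thm:chain}]\label{thm:three}
If $d$ is large and $\kappa\le d^{2/5-\delta}$, then sampling from
$\mathcal G(d,\kappa)$ takes $\Omega_\delta(\sqrt\kappa\log d)$ queries.
\end{theorem}

The range in Theorem~\ref{thm:three} contains the range
$\kappa\le d^{1/5-\delta}$ of~\cite{CDLLN}. Using Theorem~\ref{thm:three} for
$\kappa\le d^{1/5}$ and Theorem~\ref{thm:two} otherwise gives their combined
bound $\widetilde\Omega(\min(\sqrt\kappa\log d,d))$. Both proofs handle
adaptivity by generating a random orthogonal matrix one product at a time. The
only tail bounds they use are those of Markov and Chebyshev.

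\subsection{Related work}

\paragraph{Lower bounds in fixed dimension.}
In dimension one the complexity is $\Theta(\log\log\kappa)$~\cite{CGLLR}. We know
of no earlier proof of Theorem~\ref{thm:one} other than the original. Ou and
Wang~\cite{OW} prove an $\Omega(\log\kappa)$ bound for a harder problem, in which
the mode is unknown and function values are unavailable. Hiding a string in
nested intervals is a classical device in convex optimization~\cite{NY}.

\paragraph{Lower bounds for Gaussians.}
In~\cite{CDLLN}, Theorem~\ref{thm:two} rests on the Wishart method
of~\cite{BHSW}. Theorem~\ref{thm:three} rests on Chebyshev polynomials, linear
programming duality, a comparison of Wishart and GOE matrices, and the block
Krylov reduction. Two shorter routes have appeared since, and they are the
closest work to ours.

Zhou and Suzuki~\cite{ZS} hide a common determinant sign in many independent
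orthogonal blocks. They bound from below an exponentially small difference
between two averages over the orthogonal group, and amplify it by tensorizing the
Hellinger affinity. The result is the bound
$\Omega(\min\{d,\sqrt\kappa\log(1+d/(\sqrt\kappa\,\varepsilon))\})$ for
$\kappa\ge4$ and total variation error $\varepsilon\le1/16$. This is stronger
than the Gaussian bounds of~\cite{CDLLN} in that distance, and we do not recover
it. Our Section~\ref{sec:reflect} uses their block and their
indistinguishability argument. It needs only one block, and it replaces their
separation estimate by a reflection identity. Hidden determinants also underlie
the quantum lower bounds of~\cite{ACF,Chi}, and Zhang~\cite{Zha} uses the fixed
vector forced by one of the two signs to prove a lower bound for volume
estimation.

The second route hides the eigenbasis of a matrix whose eigenvalues are Chebyshev
nodes. It is due to OpenAI~\cite{Ope} for $\kappa=2$, and was extended to
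$\kappa\le d^{1-\delta}$ in~\cite{ZS}, whose account we follow. It defers the
choice of the rotation in order to place the output in a random Krylov space. It
then bounds a cosine statistic uniformly over that space and evaluates the same
statistic under the target. Our Lemma~\ref{lem:cone} is a site-by-site version of
the first step. With our instance, the other two steps reduce to the independence
of two subspaces and the correlation of two Gaussian variables.

\paragraph{Locality and deferred decisions.}
Feng, Sun and Yin~\cite{FSY} prove logarithmic lower bounds for distributed
sampling by comparing correlations along a path with the distance that messages
can travel. Section~\ref{sec:chain} carries this idea over to centralized query
algorithms. Tridiagonal hard instances are standard in optimization~\cite{Nes}.
Generating an orthogonal matrix on demand is also standard (see,
e.g.,~\cite{Lu}), and we include the short proof.

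\section{Technical overview}

\subsection{A guessing game in low dimension}

A string of $N$ signs determines a nested sequence of cones in the plane: each
sign selects the top or the bottom fifth of the current cone. Any point of the
plane makes a guess at each sign, according to the side of the current midline on
which it lies. Because of the gap between the two fifths, a wrong guess puts the
point well outside the selected cone. The penalty for this masks the penalties of
all later cones, so a query learns nothing past its first wrong guess. The same
penalty makes wrong guesses rare under the target. A query therefore reveals at
most two new signs on average, while a sample reveals all $N\asymp\log\kappa$ of
them.

\subsection{Lower bounds for sampling from Gaussians}

\paragraph{Lower bound via a reflection.}
Fewer than $L$ products reveal nothing about the determinant of a random
$L\times L$ orthogonal matrix $U$. Take $L$ odd. If $\det U=1$, then $I-U$ is
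singular. If $\det U=-1$, we can solve $(I-U)W=Z$ for a standard Gaussian $Z$
explicitly, and the solution has norm $O(L)$. A sample from a Gaussian with
condition number of order $L^2$ detects this difference.

\paragraph{Lower bound via a Markov chain.}
Consider a stationary Gaussian Markov chain $Y_0,\dots,Y_L$ in $\R^m$ with
condition number $\kappa$. Its endpoints have correlation
$\exp(-\Theta(L/\sqrt\kappa))$. One sample shows this correlation as long as $L$
is a small multiple of $\sqrt\kappa\log m$. We apply an independent secret
rotation to each $Y_j$. The precision matrix is block tridiagonal, so a query
carries a vector only from one site to its neighbors, and any new direction that
the algorithm tries at a site is a random one. After fewer than $L/2$ queries,
the two ends of the output lie in independent random subspaces of small
dimension. They are then too close to orthogonal to pass for a sample.

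\section{A sampling lower bound in dimension two via a guessing game}

\subsection{Overview}

\begin{theorem}[lower bound in dimension two and higher]\label{thm:plane}
There are universal constants $c,\kappa_0>0$ such that, for $d\ge2$ and
$\kappa\ge\kappa_0$, every $n$-query sampler for $\mathcal P(d,\kappa)$ with
accuracy $1/2$ has $n\ge c\log\kappa$.
\end{theorem}

Fix $N\ge1$. For $b\in\{\pm1\}^N$, $1\le k\le N$ and $z=(x,y)\in\R^2$, set
$c_0=0$ and
\[
 r_k=5^{-k},\qquad c_k=c_{k-1}+4b_kr_k,\qquad s_k(z)=b_k\,(y-c_{k-1}x).
\]
We say that $z$ \emph{guesses} $b_k$ if $s_k(z)>0$, and \emph{misses} $b_k$
otherwise. The form $s_k$ depends only on $b_1,\dots,b_k$, and it changes sign
when $b_k$ does.

\begin{proposition}[hard family]\label{prop:family}
Let $R=1000^N$. There are smooth potentials $V_b:\R^2\to\R$, for
$b\in\{\pm1\}^N$, with the following properties, where $C_0$ is a universal
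constant.
\begin{itemize}
\item[\textup{(P0)}] $\nabla V_b(0)=0$ and
 $R^{-2}I\preceq\nabla^2V_b\preceq(C_0+R^{-2})I$.
\item[\textup{(P1)}] If $z$ misses $b_k$, and $b'$ agrees with $b$ in the first
 $k$ places, then $V_b=V_{b'}$ near $z$.
\item[\textup{(P2)}] A sample from $\pi_b\propto\exp(-V_b)$ guesses all of
 $b_1,\dots,b_N$ with probability at least $3/4$.
\end{itemize}
\end{proposition}

\subsection{The guessing argument}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
By appending independent standard Gaussian coordinates, it suffices to treat
$d=2$. Let $N$ be the largest integer with $1+C_0\,10^{6N}\le\kappa$. By (P0),
the potentials $z\mapsto V_b(Rz)$ are admissible. After rescaling, we thus have
an $n$-query sampler with accuracy $1/2$ for the family $(\pi_b)$.

Let $b_1,\dots,b_N$ be fair coins, which the oracle tosses in order and only when
it needs them. Given a query $z$, it examines $s_1(z),s_2(z),\dots$, tossing any
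coin that has not yet been tossed. It stops at the first miss, or after $s_N(z)$.
By (P1), the coins tossed so far determine the answer. Each new toss is a miss
with conditional probability at least $1/2$, so a query causes at most two tosses
in expectation.

Submit the output as query number $n+1$. By (P2), it guesses all $N$ signs with
probability at least $3/4-1/2=1/4$, and in that case all $N$ coins have been
tossed. Hence $N/4\le2(n+1)$. Since $N\asymp\log\kappa$, the theorem follows.
\end{proof}

\subsection{Construction of the distributions}

Fix a smooth probability density $\eta$ supported in the disc of radius $1/4$
about the origin. Define
\[
 \ell_k(x,y)=|y-c_kx|-r_kx,\qquad
 F_b=\max\Bigl\{1,\ \max_{1\le k\le N}2^{-k}\ell_k\Bigr\},\qquad
 V_b=\eta*F_b+\frac{\norm{\cdot}^2}{2R^2}.
\]
Summing a geometric series gives $|c_j-c_k|\le r_k-r_j$ for $j\ge k$, and
$|c_k|+r_k\le1$. In particular, the cones $\{\ell_k\le0\}$ decrease with $k$ and
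lie in $\{|y|\le x\}$. We will use two inequalities:
\begin{align}
 \ell_j&\le\ell_k+2r_k\max(x,0)\qquad\text{for }j\ge k,\label{eq:later}\\
 \ell_k&\ge3r_kx-s_k.\label{eq:miss}
\end{align}
The first holds because $\ell_j-\ell_k\le(r_k-r_j)(|x|+x)$. The second holds
because $|y-c_kx|\ge b_k(c_kx-y)=4r_kx-s_k$.

\begin{proof}[Proof of Proposition~\ref{prop:family}]
\textbf{Property (P0).}
Each $\ell_k$ is convex, $\sqrt2$-Lipschitz, and zero at the origin. So $F_b$ is
convex, $1$-Lipschitz, and equal to $1$ on the unit disc. It follows that
$\eta*F_b$ is smooth, convex, and constant near the origin. Its Hessian has norm
at most $C_0=\int\norm{\nabla\eta}$. This proves (P0). We also note that
$|\eta*F_b-F_b|\le1/4$.

\medskip\noindent\textbf{Property (P1).}
Suppose that $s_k(z)\le0$. Since $s_k$ is $\sqrt2$-Lipschitz, we have
$s_k\le1/2$ on the disc $D$ of radius $1/3$ about $z$. Put $M=\max(1,\ell_k)$. On
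$D$, inequality~\eqref{eq:miss} gives $3r_kx\le\ell_k+\frac12\le\frac32M$. Then
\eqref{eq:later} gives $\ell_j\le2M$ for all $j>k$, and so
\[
 2^{-j}\ell_j\le2^{-k}M\le\max(1,2^{-k}\ell_k).
\]
Thus $F_b=\max\{1,\max_{i\le k}2^{-i}\ell_i\}$ on $D$. The same argument applies
to $b'$, which has the same $s_k$ and the same $\ell_1,\dots,\ell_k$. Hence
$F_b=F_{b'}$ on $D$, and $V_b=V_{b'}$ within distance $1/12$ of $z$.

\medskip\noindent\textbf{Property (P2).}
Let $B$ be the set of points that miss some sign, and suppose that $(x,y)$ misses
$b_k$. Then $\ell_k\ge r_k|x|$, by~\eqref{eq:miss} if $x\ge0$ and by definition
if $x<0$. Also $|y|\le\ell_k+|x|$. Therefore
$|x|+|y|\le3\cdot5^k\ell_k\le3\cdot10^NF_b$, and
\[
 \int_Be^{-V_b}
 \le e^{1/4}\iint_{\R^2}\exp\Bigl(-\frac{|x|+|y|}{3\cdot10^N}\Bigr)\,dx\,dy
 =36\,e^{1/4}\,100^N.
\]
On the other hand, the triangle $\{\ell_N\le0,\ x\le R\}$ has area $5^{-N}R^2$.
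On it, $F_b=1$ and $\norm z^2\le2R^2$, so $V_b\le9/4$. Consequently,
\[
 \pi_b(B)\le\frac{36\,e^{1/4}\,100^N}{e^{-9/4}\,5^{-N}R^2}
 =\frac{36\,e^{5/2}}{2000^N}<\frac14.\qedhere
\]
\end{proof}

\section{A lower bound for sampling from Gaussians via a reflection}
\label{sec:reflect}

\begin{theorem}[first lower bound for Gaussians]\label{thm:reflect}
Every $n$-query sampler for $\mathcal G(d,\kappa)$ with accuracy $1/10$, in total
variation or in the Wasserstein distance $W_2$, satisfies
\[
 2n+1\ge\min\Bigl\{d,\ \frac{\sqrt{\kappa-1}}{1000}\Bigr\}.
\]
\end{theorem}

Our strong convexity parameter is $\alpha=1$, so $W_2$ is the scale-invariant
distance $\sqrt\alpha\,W_2$ of~\cite{CDLLN}. For $\kappa\ge2$, the first
coordinate of the target may have variance $1$ or $1/2$. A small enough universal
accuracy therefore forces $n\ge1$, and the theorem then gives
$n=\Omega(\min(\sqrt\kappa,d))$ for all $d\ge1$ and $\kappa\ge2$.

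\subsection{Preliminaries}\label{sec:lazy}

An orthogonal matrix $U\in O(m)$ that is accessed through products $Uy$ and
$U^\top x$ can be generated on demand. We maintain subspaces
$K,K'\subseteq\R^m$, initially zero, and an isometry $U$ from $K$ onto $K'$.
\begin{itemize}
\item To compute $U^\top x$, draw a fresh $g\sim\NN(0,I_m)$ and write $x=x'+x''$
 with $x'\in K'$ and $x''\perp K'$. The vector $U^\top x'$ is already defined. If
 $x''\ne0$, let $U^\top x''$ be the projection of $g$ onto $K^\perp$, rescaled to
 have length $\norm{x''}$. Adjoin $U^\top x$ to $K$ and $x$ to $K'$.
\item To compute $Uy$, do the same with the roles of $K$ and $K'$ exchanged.
\item After the last product, complete $U$ by a uniformly random isometry from
 $K^\perp$ onto $(K')^\perp$.
\end{itemize}

\begin{lemma}[deferred decisions]\label{lem:lazy}
Suppose that an adaptive algorithm requests a fixed number of products with one
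or more matrices generated in this way. Then the completed matrices are
independent, Haar distributed, and independent of the algorithm's random seed.
\end{lemma}

\begin{proof}
Fix the seed. Let $A$ and $A'$ be Euclidean spaces of equal dimension, and let
$u\in A$ be a unit vector. A uniformly random isometry $J:A\to A'$ can be drawn
in two steps: choose $Ju$ uniformly on the unit sphere of $A'$, and then choose a
uniformly random isometry $u^\perp\to(Ju)^\perp$. Indeed, the resulting law is
invariant under the orthogonal group of $A'$, and this characterizes the uniform
law. The inverse of a uniformly random isometry is also uniformly random.

Hence, from any state, computing one more product and then completing the
matrices gives the same joint law as completing them at once. By induction, the
final law is the one obtained by completing them before any product.
\end{proof}

All answers agree with the completed matrices. The procedure therefore has the
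same law as a run of the algorithm on Haar matrices drawn in advance.

\subsection{Reducing the determinant to sampling}

Let $L$ be odd, let $U\in O(L)$ be Haar distributed, and put
$\lambda=\frac12\sqrt{\kappa-1}$. Following~\cite{ZS}, define
\[
 \Lambda=I+\lambda^2(I-U)^\top(I-U)=I+\lambda^2(2I-U-U^\top).
\]
Then $I\preceq\Lambda\preceq\kappa I$. Let $f(x)=\min(\norm x,1)$.

\begin{proposition}[a sample detects the determinant]\label{prop:det}
Suppose that $\lambda\ge500L$, and let $X\sim\NN(0,\Lambda^{-1})$ given $U$. Then
\[
 \E[f(X)\mid\det U=1]\ge0.6,\qquad \E[f(X)\mid\det U=-1]\le0.3.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:reflect}]
Put $L=2n+1$. If the theorem fails, then $L\le d$ and $\lambda\ge500L$. Run the
sampler on $\Lambda\oplus I_{d-L}$, generating $U$ on demand, and let
$\widehat X$ consist of the first $L$ coordinates of its output.

The run uses $2n<L$ products, so $K^\perp\ne\{0\}$ at the end. Composing the
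completing isometry with a reflection of $K^\perp$ preserves its law and flips
$\det U$. Hence $\det U$ is independent of $\widehat X$.

However, $f$ is $1$-Lipschitz and takes values in $[0,1]$. Under either accuracy
guarantee, Proposition~\ref{prop:det} gives
$\E[f(\widehat X)\mid\det U=1]\ge0.5$ and
$\E[f(\widehat X)\mid\det U=-1]\le0.4$. This is a contradiction.
\end{proof}

\subsection{The reflection identity}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Since $L$ is odd, every matrix in $SO(L)$ fixes a unit vector. We also use that
$\Prob\{|\xi|\le t\}\le0.8\,t$ for $\xi\sim\NN(0,1)$.

\medskip\noindent\textbf{Case 1: $\det U=1$.}
A unit vector $v$ fixed by $U$ satisfies $\Lambda v=v$, so
$\langle X,v\rangle\sim\NN(0,1)$. Thus $\E f(X)\ge\int_0^1(1-0.8\,t)\,dt=0.6$.

\medskip\noindent\textbf{Case 2: $\det U=-1$.}
Let $Z\sim\NN(0,I_L)$ be independent of $U$, and let $H=I-2ZZ^\top/\norm Z^2$.
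Given $Z$, the matrix $HU$ is Haar distributed on $SO(L)$, so it is independent
of $Z$. Choose a unit vector $v$ fixed by $HU$, as a measurable function of $HU$.
Then $\langle Z,v\rangle\sim\NN(0,1)$. The relation $Uv=Hv$ can be rewritten as
\[
 (I-U)\,W=Z,\qquad\text{where}\quad W=\frac{\norm Z^2}{2\langle Z,v\rangle}\,v.
\]
The range of $I-U$ thus contains an independent standard Gaussian vector almost
surely. So $I-U$ is almost surely invertible, and
$W/\lambda\sim\NN(0,(\Lambda-I)^{-1})$ given $U$. Comparing coordinates in an
eigenbasis of $\Lambda$ shows that $\norm X$ is stochastically dominated by
$\norm W/\lambda$.

With probability at least $0.8$ we have both $\norm Z^2\le10L$ (by Markov's
inequality) and $|\langle Z,v\rangle|\ge0.1$. In that event,
$\norm W/\lambda\le50L/\lambda\le0.1$. Hence $\E f(X)\le0.1+0.2$.
\end{proof}

\section{A lower bound for sampling from Gaussians via a Markov chain}
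\label{sec:chain}

\begin{theorem}[second lower bound for Gaussians]\label{thm:chain}
For $\kappa\ge2$, every $n$-query sampler for $\mathcal G(d,\kappa)$ with
accuracy $1/2$ satisfies
\[
 n+1\ge\frac{\sqrt\kappa}{17}\,\log\frac d{\kappa^{5/2}}.
\]
In particular, $n+1\ge\frac{5\delta}{34}\sqrt\kappa\log d$ when
$\kappa\le d^{2/5-\delta}$.
\end{theorem}

\subsection{Setup}

Put $L=2n+1$ and $m=\lfloor d/(L+1)\rfloor$, and assume for now that $m\ge1$.
Define $\rho\in(0,1)$ by $\frac{1+\rho}{1-\rho}=\sqrt\kappa$. With
$Z_0,\dots,Z_L$ independent standard Gaussian vectors in $\R^m$, let
\[
 Y_0=Z_0,\qquad Y_j=\rho\,Y_{j-1}+\sqrt{1-\rho^2}\,Z_j\quad(1\le j\le L).
\]
The $m$ coordinates of this chain are independent, and each has covariance matrix
$C=(\rho^{|i-j|})_{0\le i,j\le L}$. Its inverse $T$ is tridiagonal, because the
density of the chain shows that
\[
 a^\top Ta=a_0^2+\frac1{1-\rho^2}\sum_{j=1}^L(a_j-\rho a_{j-1})^2.
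\]
The absolute row sums of both $C$ and $T$ are at most $\frac{1+\rho}{1-\rho}$.
Hence $I\preceq\sqrt\kappa\,T\preceq\kappa I$.

Let $U_0,\dots,U_L\in O(m)$ be independent Haar matrices. Given these, the target
is the law of $\kappa^{-1/4}(U_0Y_0,\dots,U_LY_L)$. Its precision matrix
$\Lambda$ satisfies $I\preceq\Lambda\preceq\kappa I$, and it acts on
$x=(x_0,\dots,x_L)$ by
\begin{equation}\label{eq:oracle}
 y_j=U_j^\top x_j,\qquad
 (\Lambda x)_j=\sqrt\kappa\;U_j\sum_{i:\,|i-j|\le1}T_{ji}\,y_i.
\end{equation}
The remaining $d-(L+1)m$ coordinates are independent standard Gaussians and play
no role.

The endpoints of the chain have correlation $\theta=\rho^L$. With
$y_j=U_j^\top x_j$ as above, we say that $x$ is \emph{aligned} if
\[
 \langle y_0,y_L\rangle-\frac\theta4\,\bigl(\norm{y_0}^2+\norm{y_L}^2\bigr)>0.
\]

\subsection{Samples are aligned and outputs are not}

\begin{lemma}[alignment of a sample]\label{lem:target}
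For all $U_0,\dots,U_L$, a sample from the target is aligned with probability at
least $1-28/(m\theta^2)$.
\end{lemma}

\begin{proof}
Up to a positive factor, the expression above is a sum of $m$ independent copies
of $q=\xi\zeta-\frac\theta4(\xi^2+\zeta^2)$, where $\xi$ and $\zeta$ are standard
Gaussians with correlation $\theta$. We have $\E q=\theta/2$. Also
$|q|\le\frac34(\xi^2+\zeta^2)$, so $\E q^2\le\frac9{16}\cdot12<7$. Apply
Chebyshev's inequality.
\end{proof}

\begin{lemma}[a query moves a vector by one site]\label{lem:cone}
The output of any $n$-query algorithm is aligned with probability at most
$4(n+1)^4/(m\theta^2)$, over its seed and the matrices $U_0,\dots,U_L$.
\end{lemma}

\begin{proof}
Let $x^{(1)},\dots,x^{(n)}$ be the queries, and treat the output as a further
query $x^{(n+1)}$. By Lemma~\ref{lem:lazy}, we may generate the matrices on
demand. In round $t$, first compute $y_j^{(t)}=U_j^\top x_j^{(t)}$ for every $j$,
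and call the fresh Gaussian vector drawn for this product $g_j^{(t)}$. Then
compute the products with $U_0,\dots,U_L$ in~\eqref{eq:oracle}. The vectors
$g_j^{(t)}$ are i.i.d.\ $\NN(0,I_m)$.

Let $K_j$ be the subspace on which $U_j$ is defined at the start of round $t$. It
is spanned by the vectors $y_j^{(s)}$ and $\sum_iT_{ji}y_i^{(s)}$ with $s<t$. By
the rule in Section~\ref{sec:lazy},
\[
 y_j^{(t)}\in\spn\{g_j^{(t)}\}+K_j
 \subseteq\spn\{g_j^{(t)}\}+\spn\{y_i^{(s)}:|i-j|\le1,\ s<t\}.
\]
Induction on $t$ gives $y_j^{(t)}\in\spn\{g_i^{(s)}:|i-j|\le t-s\}$. Since
$L=2n+1$, it follows that
\[
 y_0^{(n+1)}\in E:=\spn\{g_i^{(s)}:i\le n\},\qquad
 y_L^{(n+1)}\in E':=\spn\{g_i^{(s)}:i\ge n+1\}.
\]
The subspaces $E$ and $E'$ are independent. Each has a rotation-invariant law and
dimension at most $(n+1)^2$. Their orthogonal projections $P$ and $P'$ therefore
have expectations that are multiples of the identity, and
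\[
 \E\norm{PP'}_{\rm op}^2\le\E\tr(PP')=\tr(\E P\;\E P')\le\frac{(n+1)^4}m.
\]
An aligned output has $\langle y_0,y_L\rangle>\frac\theta2\norm{y_0}\norm{y_L}$,
which forces $\norm{PP'}_{\rm op}>\theta/2$. Apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
For fixed $U_0,\dots,U_L$, the probabilities of alignment under the target and
under the sampler differ by at most $1/2$. Averaging over the matrices and using
Lemmas~\ref{lem:target} and~\ref{lem:cone}, we get
\[
 \frac12\le\frac{28+4(n+1)^4}{m\theta^2},
 \qquad\text{and so}\qquad m\le64\,(n+1)^4\rho^{-2L}.
\]
The last inequality also holds if $m=0$. Since $d<2(n+1)(m+1)$, it implies
\begin{equation}\label{eq:final}
 d\le130\,(n+1)^5\,\rho^{-4(n+1)}.
\end{equation}
For $\kappa\ge2$ we have
$\log(1/\rho)=2\operatorname{artanh}(\kappa^{-1/2})\le3/\sqrt\kappa$. Put
$u=(n+1)/\sqrt\kappa$. Using $u\le e^{u-1}$ and $130<e^5$, we conclude that
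\[
 d\le130\,\kappa^{5/2}u^5e^{12u}\le\kappa^{5/2}e^{17u}.\qedhere
\]
\end{proof}

\noindent\textbf{Remark.}
Inequality~\eqref{eq:final} holds for every $\kappa>1$, so it gives
$n=\Omega(\log d)$ for each fixed $\kappa\in(1,2)$ as well. The spectrum of
$\Lambda$ is deterministic, so Theorem~\ref{thm:chain} also applies to samplers
that are told the eigenvalues.

\end{document}
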